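# The sharp energy–dissipation inequality for Coulomb and Riesz swarms in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the energy of a swarm with repulsion $|x|^{-\alpha}$ and quadratic attraction in $\mathbb R^d$, $d\ge2$. For $\alpha=d-2$ and for $d-1\le\alpha<d$, we prove that the excess energy is at most half the mean square force. The constant is sharp. In this range, the result solves an open problem of Carrillo, Huang, Santos and Vázquez, who proved the case $d=1$. We deduce the optimal exponential convergence rate for the porous medium equation with fractional pressure, a sharp Talagrand inequality, and a flocking rate for the damped pressureless Navier–Stokes–Poisson system. No symmetry or smallness is assumed. For $0<\alpha<d-2$ the inequality fails with every constant.

## 1. Introduction

Let $d\ge2$ and $g(x)=|x|^{-\alpha}/\alpha$, with $g(x)=-\log|x|$ if $\alpha=0$. We also write $g(r)$ for the radial profile. Put $K=g+|x|^2/2$ and consider

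$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(\rho\,\mathbb Du)+\rho\nabla K*\rho=-\gamma\rho u. \tag{1}
$$

Mucha, Szlenk and Zatorska [MSZ] constructed weak solutions for $d=3$, $0<\alpha<2$ and $\gamma=0$. Such models are meant to explain how flocks form, so one wants to know whether, and how fast, solutions reach the ground state. This is difficult even for the overdamped equation, because the energy is not displacement convex when $d\geq2$.

For a probability density $\rho$, set $h_\rho=g*\rho$, $\Phi_\rho=h_\rho+|x|^2/2$, and

$$
E(\rho)=\frac12\int\rho\,(h_\rho+|x|^2),\qquad D(\rho)=\int\rho\,|\nabla\Phi_\rho|^2,\qquad \mathcal E=E-\min E .
$$

If $\rho$ has barycentre $0$, then $E=\frac12\int\rho\,K*\rho$ and $\nabla\Phi_\rho=\nabla K*\rho$.

For $d-2\le\alpha<d$ we use the constants

$$
s=\frac{d-\alpha}2,\quad N=\alpha+2,\quad k=N-d=2-2s,\quad b=\frac{\Gamma(s)\Gamma(N/2)}{\Gamma(d/2)},\quad R_1=\Big(\frac{Nb}{d}\Big)^{1/N}.
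$$

Then $h_\rho$ is a positive multiple of $(-\Delta)^{-s}\rho$. The unique minimizer of $E$ is the flock, or Barenblatt, profile

$$\rho_\infty=c\,(R_1^2-|x|^2)^{1-s}\mathbf 1_{\{|x|<R_1\}}$$

(see [CV2, BIK]; the case $s=1$ is classical). On its support, $\Phi_{\rho_\infty}$ equals $dR_1^2/(2\alpha)$, or $1/2$ if $\alpha=0$. Its second moment is $dR_1^2/(N+2)$. Hence

$$
2E(\rho_\infty)=\frac{dNR_1^2}{\alpha(N+2)}\quad(\alpha>0),\qquad 2E(\rho_\infty)=\frac34\quad(\alpha=0,\ d=2). \tag{2}
$$

The overdamped equation is

$$\partial_t\rho=\operatorname{div}(\rho\nabla\Phi_\rho). \tag{3}$$

It is also the Caffarelli–Vázquez porous medium equation with fractional pressure [CV1], written in self-similar variables.

### Previous results

- For $d=1$, Carrillo, Huang, Santos and Vázquez [CHSV] proved $\mathcal E\le D/2$ by displacement convexity, following the logarithmic case in [LP]. They posed the inequality, its product form (5) below, and the sharp convergence rate for $d\ge2$ as open problems. The local case $s=0$ is a sharp Gagliardo–Nirenberg inequality of Del Pino and Dolbeault [DD].
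- For $d\ge2$ and $0<s<1$, convergence for (3) was obtained without a rate in [CV2]. The latest work I know, by Carrillo, Guimarães, Padilla-Garza and Shu [CGPS], also treats anisotropic kernels. It proves $W_2^4(\rho,\rho_\infty)\le C(\mathcal E+\mathcal E^2)$. For $\alpha\le5$ it proves uniqueness of bounded continuous steady states and convergence, again without a rate.
- For $s=1$, Bertozzi, Laurent and Léger [BLL] used characteristics to obtain an $L^1$ rate for bounded, compactly supported data. Their rate deteriorates with the dimension.
- For viscous swarms, convergence without a rate is known with pressure and constant viscosity [CWZ]. One-dimensional degenerate models are studied in [CCTZ].

### New results

Except in Proposition 4, we assume

$$d\ge2,\qquad \alpha=d-2\quad\text{or}\quad d-1\le\alpha<d. \tag{H}$$

Equivalently, $s\in(0,\frac12]\cup\{1\}$, or $k\in\{0\}\cup[1,2)$. Let $\mathcal A$ be the set of probability densities in $L^\infty\cap H^{1-s}$ with finite second moment.

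**Theorem 1.** *Every $\rho\in\mathcal A$ satisfies*

$$\mathcal E(\rho)\le\tfrac12D(\rho), \tag{4}$$

*with equality for all translates of $\rho_\infty$. If $\alpha>0$, then also*

$$
\frac{\int\rho\,h_\rho}{\int\rho_\infty h_{\rho_\infty}}\le\left(\frac{\int\rho\,|\nabla h_\rho|^2}{\int\rho_\infty|\nabla h_{\rho_\infty}|^2}\right)^{\frac{\alpha}{2\alpha+2}}. \tag{5}
$$

*For $(d,\alpha)=(3,1)$, the assumption $\rho\in L^\infty$ can be dropped.*

A *bounded solution* of (3) is a narrowly continuous curve of probability densities that solves (3) in distributions and, on bounded time intervals, has bounded second moments and lies in $L^\infty_tL^\infty_x\cap L^2_tH^{1-s}_x$. Such solutions exist for data in $C_c^\infty$, by [CV1] for $s<1$ and [BLL] for $s=1$. The solutions constructed in [CGPS] belong to this class after any positive time.

**Theorem 2.** *Every bounded solution of (3) satisfies*

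$$\tfrac12W_2^2(\rho_t,\rho_\infty)\le\mathcal E(\rho_t)\le e^{-2t}\mathcal E(\rho_0).$$

*Every probability measure $\rho$ with finite second moment satisfies*

$$W_2^2(\rho,\rho_\infty)\le2\mathcal E(\rho). \tag{6}$$

*The constants and the rate are optimal.*

Now consider (1) with $d=3$, $\alpha=1$ and $\gamma\ge0$. Here $\rho_\infty$ is uniform on the unit ball. We consider distributional solutions in which $\rho_t$ is a narrowly continuous curve of probability densities with barycentre $0$, and $\rho\,\mathbb Du=\sqrt\rho\,\mathbb S$ with $\mathbb S\in L^2_{t,x}$. Put $\kappa=\int\rho|u|^2$ and $\mathcal H=\kappa/2+\mathcal E(\rho)$.

We call such a solution *admissible* if $\mathcal H(0)<\infty$ and

$$
\mathcal H(t)+\int_{t_0}^t\big(\|\mathbb S\|_2^2+\gamma\kappa\big)\le\mathcal H(t_0),\qquad \int_0^t\|\rho\|_2^2\le C_0(1+t). \tag{7}
$$

The first inequality is required for $t_0=0$ and a.e. $t_0>0$, and for a.e. $t>t_0$.

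These are the energy and Bresch–Desjardins estimates that underlie [MSZ]. For smooth decaying solutions, the second follows from

$$
\frac d{dt}\Big[\frac12\int\rho|u+\nabla\log\rho|^2+E+\gamma\int\rho\log\rho\Big]+4\pi\|\rho\|_2^2\le3 .
$$

We take (7) as part of the definition and do not revisit existence.

**Theorem 3.** *For an admissible solution there is $C=C(\gamma,C_0,\mathcal H(0))$ such that, for every integer $T\ge1$ and a.e. $t\ge2T$,*

$$
\kappa(t)+W_2^2(\rho_t,\rho_\infty)\le2\mathcal H(t)\le C\Big(\frac1T+\frac1T\int_T^{2T}\kappa\Big)^{1/8}.
$$

*If $\gamma>0$, then $\mathcal H(t)=O(t^{-1/8})$. If $\gamma=0$, then either $\liminf_{T}\frac1T\int_T^{2T}\kappa>0$, or the solution converges to the flock.*

**Proposition 4.** *If $0<\alpha<d-2$, no inequality $\mathcal E\le CD$ holds for all probability densities in $C_c^\infty$.*

The range $d-2<\alpha<d-1$ is **not** settled here. The proof of Lemma 5 breaks down there because the weight $k-1$ is negative.

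### Method

We remove mass from $\rho$ where the first variation of $D-2E$ is largest. To bound that maximum from below, we average the first variation against the equilibrium measure of the support. Its nonlocal quadratic term then vanishes, and a new subharmonic function bounds what remains.

The variational step is inspired by the non-sharp lower bounds for Riesz transforms of Eiderman, Nazarov and Volberg [ENV]. For $k=0$, the subharmonicity is a form of the Stein–Weiss lemma [SW]; compare [AM]. For $k\geq 1$ we work in the extended space of [We, CS].

## 2. The extended space

If $k=0$, let $\mathbb X=\mathbb R^d$, $n=d$, $w=1$, $L=\Delta$ and $G(X,X')=g(X-X')$. In this case, all terms below that involve $y$ or $B$ are omitted.

If $1\le k<2$, let $\mathbb X=\mathbb R^d\times[0,\infty)$, with points $X=(x,y)$. Put $n=d+1$, $w=y^{k-1}$, and

$$
L=w^{-1}\operatorname{div}(w\nabla)=\Delta_{x,y}+\frac{k-1}y\partial_y,
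$$

$$
G(X,X')=\int_{-1}^1g\Big(\sqrt{|x-x'|^2+y^2+y'^2-2yy'c}\Big)\,d\pi(c).
$$

Here $\pi$ is the probability measure proportional to $(1-c^2)^{(k-3)/2}dc$ if $k>1$, and $\pi=\frac12(\delta_1+\delta_{-1})$ if $k=1$. This is the fundamental solution of generalized axially symmetric potential theory [We].

Let $\mathbb X^\circ$ be the interior of $\mathbb X$ in $\mathbb R^n$, and let $c_0=\int_{\mathbb X\cap\{|X|=1\}}w$. We use three standard facts, with $X'$ ranging over a compact subset of $\mathbb X^\circ$.

**(P1)** The kernel $G$ is symmetric, and $-\operatorname{div}(w\nabla G(\cdot,X'))=c_0\delta_{X'}$. It is smooth off the diagonal and extends smoothly and evenly across $y=0$. Locally in $\mathbb X^\circ$, $|G|+|\nabla G|\le C|X-X'|^{1-n}$.

**(P2)** As $|X|\to\infty$, $\nabla_X^j\big(G(X,X')-g(|X|)\big)=O(|X|^{1-N-j})$ for every $j\ge0$.

**(P3)** Let $\Omega\subset\mathbb X$ be connected, and suppose that its complement is a nonempty, smoothly bounded compact subset of $\mathbb X^\circ$. Write $\partial\Omega$ for the boundary of this complement. There is a probability measure $\omega$ on $\partial\Omega$ whose potential $U=G\omega$ is continuous and equals a constant $V$ outside $\Omega$. The function $U$ is smooth on $\overline\Omega$, satisfies $U<V$ in $\Omega$, and

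$$c_0\,d\omega=w|\nabla U|\,d\mathrm{area}\quad\text{on }\partial\Omega .$$

The measure $\omega$ is the equilibrium measure. For $k\ge1$, it is obtained by solving the exterior Dirichlet problem with the Neumann condition on $y=0$ and applying Green's representation formula. Near $\partial\Omega$, the operator $L$ is uniformly elliptic with smooth coefficients.

## 3. A subharmonic function

Fix $R>0$. For $\tau>0$ define

$$
\mu(\tau)=(R^2+\tau)^{-d/2}\tau^{-k/2},\qquad A(\tau)=\int_\tau^\infty\frac{\mu(t)}{R^2+t}\,dt,\qquad B(\tau)=\int_\tau^\infty\frac{\mu(t)}t\,dt .
$$

Since $-2\mu'=\mu\big(\frac d{R^2+\tau}+\frac k\tau\big)$, we have

$$d\cdot A+k\cdot B=2\mu. \tag{8}$$

**Lemma 5.** *Suppose that $LH=LZ=0$ in an open subset of $\mathbb X^\circ$, and that $Z=\frac12\int_0^{\tau}\mu$ for a function $\tau=\tau(X)>0$. Then*

$$S=\frac{|\nabla_xH|^2}{A(\tau)}+\frac{(\partial_yH)^2}{B(\tau)}$$

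*satisfies $LS\ge0$.*

*Proof.* For $i\le d$ put $a_i=A(\tau)$ and $\ell_i=R^2+\tau$. For the $y$-coordinate put $a_{d+1}=B(\tau)$ and $\ell_{d+1}=\tau$. Then

$$\nabla a_i=-\frac{\mu\nabla\tau}{\ell_i}=-\frac{2\nabla Z}{\ell_i},\qquad La_i=\frac{\mu|\nabla\tau|^2}{\ell_i^2}.$$

Set

$$Y_i=\frac{\partial_iH}{a_i},\qquad \nu_i=\frac{Y_i}{\ell_i},\qquad \theta=\frac{Y_{d+1}}y .$$

Differentiating $LH=0$ gives $L\partial_iH=0$ for $i\le d$, and $L\partial_yH=(k-1)y^{-2}\partial_yH$. We apply the identity

$$L(f^2/a)=2a|\nabla(f/a)|^2+2(f/a)Lf-(f/a)^2La$$

to each term of $S$. This gives

$$
\tfrac12LS=Q-\tfrac12\mu|\nu|^2|\nabla\tau|^2,\qquad Q=\sum_{i,j}a_i(\partial_jY_i)^2+(k-1)B\theta^2. \tag{9}
$$

Next, $\partial_{ij}H=a_i\partial_jY_i-\mu\nu_i\partial_j\tau$. The equation $LH=0$ and the symmetry of the Hessian therefore give

$$
\mu\,\nu\cdot\nabla\tau=\sum_ia_i\partial_iY_i+(k-1)B\theta,\qquad
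\mu(\nu_i\partial_j\tau-\nu_j\partial_i\tau)=a_i\partial_jY_i-a_j\partial_iY_j .
$$

By (H), the weights $a_1,\dots,a_n,(k-1)B$ are nonnegative; the last is absent if $k=0$. By (8), they sum to $2\mu$. In particular $a_i+a_j\le2\mu$ for $i\ne j$. The Cauchy–Schwarz inequality yields

$$
\mu^2(\nu\cdot\nabla\tau)^2\le2\mu\Big[\sum_ia_i(\partial_iY_i)^2+(k-1)B\theta^2\Big],
$$

$$
\mu^2(\nu_i\partial_j\tau-\nu_j\partial_i\tau)^2\le2\mu\big[a_i(\partial_jY_i)^2+a_j(\partial_iY_j)^2\big]\qquad(i<j).
$$

Add all these inequalities. By Lagrange's identity, the sum is $\mu^2|\nu|^2|\nabla\tau|^2\le2\mu Q$. Together with (9), this proves the lemma. ∎

The weights $A$ and $B$ come from the extremal case. For the potential of a Barenblatt profile of radius $R$, the function $\tau$ is the confocal ellipsoidal coordinate, $Y$ is a constant multiple of $X$, and each step above is an equality.

## 4. A sharp capacitary inequality

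Call $\sigma$ a *charge* if it is a nonnegative bounded function with compact support in $\mathbb X^\circ$. Write

$$m(\sigma)=\int\sigma\,dX,\qquad H_\sigma=\int G(\cdot,X')\sigma(X')\,dX'.$$

By (P1), $H_\sigma\in C^1$.

**Lemma 6.** *Let $\Omega,\omega,V$ be as in (P3), and define $R>0$ by $V=b\,g(R)$. If $\sigma$ is a charge of mass $m$ with support disjoint from $\overline\Omega$, then*

$$\int|\nabla_xH_\sigma|^2\,d\omega\ge\frac Nd\,b^2m^2R^{-2\alpha-2}.$$

*Proof.* Use this value of $R$ in Section 3. Beta integrals give

$$
A(0)=\frac{2b}dR^{-N},\qquad \frac12\int_0^\infty\mu=\begin{cases}b\,g(R)=V,&\alpha>0,\\ \infty,&\alpha=0.\end{cases} \tag{10}
$$

Let $Z=V-U$. In $\Omega$ we have $Z>0$, and also $Z<V$ if $\alpha>0$. Hence $Z=\frac12\int_0^\tau\mu$ defines a smooth function $\tau>0$ in $\Omega$, and $\tau\to0$ at $\partial\Omega$.

Let $S$ be the function of Lemma 5 with $H=H_\sigma$. The derivatives of $1/A$ and $1/B$ with respect to $Z$ are

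$$\frac2{(R^2+\tau)A^2}\qquad\text{and}\qquad\frac2{\tau B^2}.$$

Both extend continuously to $\tau=0$, because $B\sim c\,\tau^{-k/2}$ and $k\ge1$ whenever $B$ is present. Therefore $S\in C^1(\overline\Omega)$, and

$$S=|\nabla_xH_\sigma|^2/A(0)\quad\text{on }\partial\Omega. \tag{11}$$

As $r=|X|\to\infty$, (P2) shows that $\tau=r^2(1+O(1/r))$. It follows that $A$ and $B$ both equal $\frac2Nr^{-N}(1+O(1/r))$. Also $\nabla H_\sigma=-mr^{-N}X+O(r^{-N})$. These expansions can be differentiated, so

$$
S=r^{-\alpha}\Big(\frac N2m^2+O(1/r)\Big),\qquad \partial_rS=-r^{-\alpha-1}\Big(\frac{\alpha N}2m^2+O(1/r)\Big).
$$

Moreover $Z=V-g(r)+O(r^{1-N})$ and $\partial_rZ=r^{1-N}(1+O(1/r))$. Both for $\alpha>0$ and for $\alpha=0$, we obtain

$$r^{N-1}(Z\partial_rS-S\partial_rZ)\to-\frac N2m^2bR^{-\alpha}, \tag{12}$$

uniformly in the direction.

Apply Green's formula to $Z$ and $S$ in $\Omega\cap\{|X|<r\}$. The plane $y=0$ contributes nothing, since both functions are smooth and even there. Thus

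$$
0\le\int_{\Omega\cap\{|X|<r\}}wZ\,LS=c_0\int S\,d\omega+\int_{\mathbb X\cap\{|X|=r\}}w\,(Z\partial_rS-S\partial_rZ).
$$

The sphere has weighted area $c_0r^{N-1}$. Letting $r\to\infty$ and using (12), we get $\int S\,d\omega\ge\frac N2m^2bR^{-\alpha}$. The lemma follows from (10) and (11). ∎

## 5. Proof of Theorem 1

For a charge $\sigma$ define

$$J(\sigma)=\int\sigma|\nabla_xH_\sigma|^2-(\alpha+1)\int\sigma H_\sigma .$$

This is a cubic polynomial in $\sigma$. Its first variation is

$$
\Psi_\sigma(X)=|\nabla_xH_\sigma(X)|^2+2\int\sigma(X')\,\nabla_{x'}H_\sigma(X')\cdot\nabla_{x'}G(X',X)\,dX'-2(\alpha+1)H_\sigma(X).
$$

By (P1), $\Psi_\sigma$ is continuous on $\mathbb X^\circ$.

For $m>0$ define

$$j(m)=\min_{R>0}\Big\{\frac Ndb^2m^2R^{-2\alpha-2}-2(\alpha+1)\,m\,b\,g(R)\Big\}.$$

The derivative in $R$ is $2(\alpha+1)mbR^{-\alpha-1}(1-mR_1^N/R^N)$, so the minimum is attained at $R=m^{1/N}R_1$. Hence

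$$j(m)=-\frac d\alpha R_1^2m^{2/N}\quad(\alpha>0),\qquad j(m)=m+m\log m\quad(\alpha=0).$$

Comparing with (2), we find

$$\int_0^1j=-2E(\rho_\infty)+\mathbf 1_{\{\alpha=0\}}. \tag{13}$$

**Step 1. Every charge $\sigma$ of mass $m>0$ satisfies $\max_{\operatorname{supp}\sigma}\Psi_\sigma\ge j(m)$.**

Choose a smoothly bounded compact neighbourhood of $\operatorname{supp}\sigma$ in $\mathbb X^\circ$, lying within distance $\varepsilon$ of the support. Let $\Omega$ be the unbounded component of its complement. Take $\omega,U,V,R$ as in (P3) and Lemma 6.

Since $U=V$ near $\operatorname{supp}\sigma$, Fubini's theorem gives

$$
\begin{aligned}
\int\Psi_\sigma\,d\omega&=\int|\nabla_xH_\sigma|^2d\omega+2\int\sigma\,\nabla_xH_\sigma\cdot\nabla_xU-2(\alpha+1)\int\sigma U\\
&=\int|\nabla_xH_\sigma|^2d\omega-2(\alpha+1)\,m\,b\,g(R).
\end{aligned}
$$

By Lemma 6, this is at least $j(m)$. The probability measure $\omega$ is supported within distance $\varepsilon$ of $\operatorname{supp}\sigma$. The claim follows from the continuity of $\Psi_\sigma$ as $\varepsilon\to0$.

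**Step 2. Every charge $\sigma_0$ satisfies $J(\sigma_0)\ge\int_0^{m(\sigma_0)}j$.**

Fix $\varepsilon>0$ and consider

$$F(\sigma)=J(\sigma)-\int_0^{m(\sigma)}j+\varepsilon\,m(\sigma)\qquad\text{on }\{0\le\sigma\le\sigma_0\}.$$

This set is sequentially weak-$*$ compact in $L^\infty$. By (P1), along a weak-$*$ convergent sequence, $H_\sigma$ and $\nabla H_\sigma$ converge pointwise and boundedly on $\operatorname{supp}\sigma_0$. Hence $F$ is sequentially continuous and has a minimizer $\sigma$.

Suppose that $m=m(\sigma)>0$. For $0\le\varphi\le1$, the charges $(1-t\varphi)\sigma$ are competitors when $0\le t\le1$. Differentiating at $t=0^+$ gives

$$\int(\Psi_\sigma-j(m)+\varepsilon)\,\varphi\,\sigma\le0 .$$

By continuity, $\Psi_\sigma\le j(m)-\varepsilon$ on $\operatorname{supp}\sigma$. This contradicts Step 1.

Therefore $\sigma=0$ and $F(\sigma_0)\ge F(0)=0$. Let $\varepsilon\to0$.

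**Step 3. Smooth densities on $\mathbb R^d$.**

Let $\rho\in C_c^\infty$ be a probability density. We claim that

$$J_0(\rho):=\int\rho|\nabla h_\rho|^2-(\alpha+1)\int\rho h_\rho\ge\int_0^1j. \tag{14}$$

If $k=0$, this is Step 2. Otherwise, apply Step 2 to

$$\sigma_\varepsilon(x,y)=\varepsilon^{-1}\rho(x)\mathbf 1_{[\varepsilon,2\varepsilon]}(y).$$

For $y\in[\varepsilon,2\varepsilon]$, the function $H_{\sigma_\varepsilon}(\cdot,y)$ is an average of functions $g_r*\rho$, where $g_r(x)=g(\sqrt{|x|^2+r^2})$ and $0\le r\le4\varepsilon$. As $r\to0$, $g_r\to g$ in $L^1_{\rm loc}(\mathbb R^d)$. Since $\rho\in C_c^\infty$, both $H_{\sigma_\varepsilon}-h_\rho$ and its $x$-gradient tend to zero uniformly on $\operatorname{supp}\sigma_\varepsilon$. Thus $J(\sigma_\varepsilon)\to J_0(\rho)$, which proves (14).

Differentiating the interaction energy under dilations gives

$$2\int\rho\,x\cdot\nabla h_\rho=-\alpha\int\rho h_\rho-\mathbf 1_{\{\alpha=0\}}.$$

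Expanding the square in $D$, we obtain

$$D(\rho)-2E(\rho)=J_0(\rho)-\mathbf 1_{\{\alpha=0\}}. \tag{15}$$

Now (13), (14) and (15) give (4).

**Step 4. General densities.**

Write $g=g^{(1)}+g^{(2)}$, where $g^{(1)}$ is $g$ times a smooth cutoff equal to $1$ near the origin. Then $|\widehat{g^{(1)}}(\xi)|\le C(1+|\xi|)^{-2s}$, and $\nabla g^{(2)}$ is bounded and Lipschitz. Hence

$$\|\nabla g^{(1)}*f\|_2\le C\|f\|_{H^{1-s}},\qquad \|\nabla g^{(2)}*f\|_{W^{1,\infty}}\le C\|f\|_1. \tag{16}$$

Given $\rho\in\mathcal A$, we cut off, mollify and normalize. This produces uniformly bounded probability densities $\rho_l\in C_c^\infty$ converging to $\rho$ almost everywhere, in $H^{1-s}$, and in $L^1((1+|x|^2)dx)$.

By (16), $\sqrt{\rho_l}\,\nabla h_{\rho_l}\to\sqrt\rho\,\nabla h_\rho$ in $L^2$. Also $\sqrt{\rho_l}\,x\to\sqrt\rho\,x$ in $L^2$, and $E(\rho_l)\to E(\rho)$. So (4), (14) and (15) hold on $\mathcal A$.

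For $(d,\alpha)=(3,1)$ the same argument needs only $\rho\in L^2$, because then $\nabla h_{\rho_l}$ and $\sqrt{\rho_l}$ both converge in $L^4$.

For $\rho=\rho_\infty(\cdot-a)$ we have $D=|a|^2$ and $\mathcal E=|a|^2/2$, so (4) is an equality.

Finally, let $\alpha>0$. Inequality (5) is invariant under mass-preserving dilations, so we may assume that its left side equals $1$. It then reads $J_0(\rho)\ge J_0(\rho_\infty)$, which follows from (13)–(15). ∎

## 6. Proof of Theorem 2

By (16), $D(\rho_t)$ is locally integrable in time. We first justify the energy identity.

Let $\phi_\varepsilon$ be an even mollifier, and let $E_\varepsilon$ be the energy with kernel $g*\phi_\varepsilon$. This kernel has bounded first and second derivatives, so the continuity equation gives

$$
E_\varepsilon(\rho_{t_2})-E_\varepsilon(\rho_{t_1})=-\int_{t_1}^{t_2}\!\!\int\rho\,\nabla\Phi_\rho\cdot(x+\phi_\varepsilon*\nabla h_\rho).
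$$

By (16) and the boundedness of $\rho$, we can let $\varepsilon\to0$. Thus $\mathcal E(\rho_t)$ is locally absolutely continuous, and Theorem 1 gives

$$\frac d{dt}\mathcal E=-D\le-2\mathcal E\quad\text{for a.e. }t.$$

This proves the exponential decay. In particular $\rho_t$ is a minimizing family for $E$. By tightness, lower semicontinuity and uniqueness of the minimizer, $\rho_t\to\rho_\infty$ narrowly.

We now follow Otto and Villani [OV]. The $W_2$-speed of the curve is at most $\sqrt D$ [AGS, Theorem 8.3.1]. As long as $\mathcal E>0$, (4) gives

$$\sqrt D\le\frac D{\sqrt{2\mathcal E}}=-\frac d{dt}\sqrt{2\mathcal E}.$$

Once $\mathcal E=0$, the curve is constant. Integrating from $t$ to $\infty$ gives $W_2(\rho_t,\rho_\infty)\le\sqrt{2\mathcal E(\rho_t)}$.

Taking $t=0$ proves (6) for densities in $C_c^\infty$. For a general measure of finite energy, restrict to a large ball, normalize and mollify. The energies of the normalized restrictions converge. Mollification does not increase the interaction energy, which is convex and translation invariant. So (6) passes to the limit.

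The solutions $\rho_t=\rho_\infty(\cdot-e^{-t}a)$ give equality throughout. ∎

## 7. Proof of Theorem 3

A weak solution of (1) does not control $D(\rho_t)$ directly, so we apply Theorem 1 to a time average. Put

$$\delta^2=\frac1T+\frac1T\int_T^{2T}\kappa .$$

Since $\mathcal H\le\mathcal H(0)$, we may assume $\delta\le1$. By (7) and Chebyshev's inequality, there is a unit interval $I\subset[T,2T]$ with

$$\int_I\|\rho\|_2^2\le C,\qquad\int_I(\kappa+\|\mathbb S\|_2^2)\le C\delta^2 .$$

Let $\chi\in C_c^\infty(I)$ be a translate of a fixed nonnegative function of integral $1$. Write $\langle f\rangle=\int\chi f\,dt$ and $\bar\rho=\langle\rho\rangle$. Then $\|\bar\rho\|_2\le C$, and the energy bounds all the second moments.

**Fluctuations.** Let $e(t)=\nabla h_{\rho_t}-\nabla h_{\bar\rho}$ for $t\in I$. We have $\|\rho u\|_{4/3}\le\|\rho\|_2^{1/2}\kappa^{1/2}$. The continuity equation and the Calderón–Zygmund inequality therefore give

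$$\|e(t)\|_{4/3}\le C\int_I\|\rho u\|_{4/3}\le C\delta .$$

Also $\|e(t)\|_6\le C(1+\|\rho_t\|_2)$. By interpolation,

$$\langle\|e\|_2^2\rangle\le C\delta^{8/7}\le C\delta. \tag{17}$$

**The averaged force.** Since $e$ is a gradient and $\operatorname{div}e=-4\pi(\rho-\bar\rho)$,

$$
\langle\rho\nabla\Phi_\rho\rangle=\bar\rho\nabla\Phi_{\bar\rho}-\frac1{4\pi}\operatorname{div}\big\langle e\otimes e-\tfrac12|e|^2\,\mathrm{Id}\big\rangle .
$$

Averaging the momentum equation and using (17), we get

$$
\bar\rho\nabla\Phi_{\bar\rho}=\operatorname{div}\mathcal R+f,\qquad\|\mathcal R\|_1+\|(1+|x|)f\|_1\le C\delta, \tag{18}
$$

where $f=\int(\chi'-\gamma\chi)\rho u\,dt$.

For $0<\ell\le1$, let $\psi=x+\phi_\ell*\nabla h_{\bar\rho}$. Since $\nabla h_{\bar\rho}$ is bounded in $H^1$,

$$
|\psi|\le|x|+C\ell^{-1/2},\qquad|\nabla\psi|\le C\ell^{-3/2},\qquad\|\nabla\Phi_{\bar\rho}-\psi\|_4\le C\ell^{1/4}.
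$$

We test (18) with $\psi$, using a cutoff at infinity. This gives

$$
D(\bar\rho)\le C\delta\ell^{-3/2}+\int\bar\rho\,\nabla\Phi_{\bar\rho}\cdot(\nabla\Phi_{\bar\rho}-\psi)\le C\delta\ell^{-3/2}+C\ell^{1/4}D(\bar\rho)^{1/2}.
$$

With $\ell=\delta^{1/2}$, we obtain $D(\bar\rho)\le C\delta^{1/4}$.

**Conclusion.** Theorem 1 gives $\mathcal E(\bar\rho)\le C\delta^{1/4}$. Hence

$$
\langle\mathcal H\rangle=\tfrac12\langle\kappa\rangle+\mathcal E(\bar\rho)+\frac1{8\pi}\langle\|e\|_2^2\rangle\le C\delta^{1/4}.
$$

By (7), $\mathcal H(t)\le\langle\mathcal H\rangle$ for a.e. $t\ge2T$. Together with (6), this proves the estimate, and the alternative for $\gamma=0$ follows at once. If $\gamma>0$, then $\int_0^\infty\kappa\le\mathcal H(0)/\gamma$, so $\delta^2\le C/T$. ∎

## 8. Proof of Proposition 4

The energy is strictly convex, so its minimizer is unique and radial. If $\alpha>d-4$, the minimizer is absolutely continuous [CSh]. Take $p=d-1$ if $\alpha>d-4$, and $p=d-2$ otherwise.

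Let $\sigma$ be the uniform probability measure on a $p$-dimensional sphere of radius $r$ centred at the origin. In the first case $\sigma$ is singular, and in the second it is not radial. So $\mathcal E(\sigma)>0$.

Since $p>\alpha+1$, the field $\nabla g*\sigma$ is continuous. By symmetry and scaling, it equals $-c\,r^{-\alpha-2}x$ on the sphere. Here $c>0$, because $x\cdot(x-x')=|x-x'|^2/2$ for points of the sphere. Choose $r^{\alpha+2}=c$. Then $\nabla\Phi_\sigma=0$ on $\operatorname{supp}\sigma$.

The mollifications $\sigma_\varepsilon=\phi_\varepsilon*\sigma$ satisfy $\nabla\Phi_{\sigma_\varepsilon}=\phi_\varepsilon*\nabla\Phi_\sigma$. This tends to zero uniformly on $\operatorname{supp}\sigma_\varepsilon$. Hence $D(\sigma_\varepsilon)\to0$, while $\liminf\mathcal E(\sigma_\varepsilon)\ge\mathcal E(\sigma)>0$. ∎

## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2008.
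- [AM] V. Agostiniani, L. Mazzieri, Monotonicity formulas in potential theory, *Calc. Var. PDE* 59 (2020).
- [BIK] P. Biler, C. Imbert, G. Karch, The nonlocal porous medium equation: Barenblatt profiles and other weak solutions, *Arch. Ration. Mech. Anal.* 215 (2015).
- [BLL] A. Bertozzi, T. Laurent, F. Léger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, *Math. Models Methods Appl. Sci.* 22 (2012).
- [CCTZ] N. Chaudhuri, Y.-P. Choi, O. Tse, E. Zatorska, Existence of weak solutions and long-time asymptotics for hydrodynamic model of swarming, arXiv:2402.07130.
- [CGPS] J. A. Carrillo, R. Guimarães, D. Padilla-Garza, R. Shu, A variational approach to an anisotropic nonlocal porous medium equation with drift, arXiv:2611.24677.
- [CHSV] J. A. Carrillo, Y. Huang, M. C. Santos, J. L. Vázquez, Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure, *J. Differential Equations* 258 (2015); arXiv:1407.4392.
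- [CS] L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, *Comm. PDE* 32 (2007).
- [CSh] J. A. Carrillo, R. Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials, arXiv:2107.05079.
- [CV1] L. Caffarelli, J. L. Vázquez, Nonlinear porous medium flow with fractional potential pressure, *Arch. Ration. Mech. Anal.* 202 (2011).
- [CV2] L. Caffarelli, J. L. Vázquez, Asymptotic behaviour of a porous medium equation with fractional diffusion, *Discrete Contin. Dyn. Syst.* 29 (2011).
- [CWZ] J. A. Carrillo, A. Wróblewska-Kamińska, E. Zatorska, On long-time asymptotics for viscous hydrodynamic models of collective behavior with damping and nonlocal interactions, arXiv:1709.09290.
- [DD] M. Del Pino, J. Dolbeault, Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions, *J. Math. Pures Appl.* 81 (2002).
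- [ENV] V. Eiderman, F. Nazarov, A. Volberg, The $s$-Riesz transform of an $s$-dimensional measure in $\mathbb R^2$ is unbounded for $1<s<2$, arXiv:1109.2260.
- [LP] M. Ledoux, I. Popescu, Mass transportation proofs of free functional inequalities, and free Poincaré inequalities, *J. Funct. Anal.* 257 (2009).
- [MSZ] P. B. Mucha, M. Szlenk, E. Zatorska, Construction of weak solutions to a pressureless viscous model driven by nonlocal attraction–repulsion, arXiv:2402.10716.
- [OV] F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
- [SW] E. M. Stein, G. Weiss, On the theory of harmonic functions of several variables I, *Acta Math.* 103 (1960).
- [We] A. Weinstein, Generalized axially symmetric potential theory, *Bull. Amer. Math. Soc.* 59 (1953).
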